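\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\A}{{\cal A}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\begin{center}
{\Large\bf Which flat cosmologies are holographic space-times?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The known cosmological solutions of the consistency conditions of
holographic space-time describe $p=\rho$ matter, possibly with a
cosmological constant, by placing identical quantum systems on all
trajectories. I solve the conditions for a general flat FRW universe,
and require in addition that causally disconnected observers have
independent variables. A solution built from free fermion or stabilizer
subsystems exists if and only if the conformal time average of $p/\rho$
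since the Big Bang never exceeds one. For constant $p/\rho$ the criterion
holds for arbitrary subsystems. The allowed histories include those that
pass through radiation and matter eras into de Sitter space. In four
dimensions, for any mixture of fluids with $|p_i|\le\rho_i$, the pixels can
be created locally. Necessity follows from a sharp isodiametric inequality
for families of subspaces, which is proved in the appendix.
\end{abstract}

\section{Introduction}

\subsection{The consistency problem}

Holographic space-time \cite{banks} gives each observer a growing sequence of
finite dimensional Hilbert spaces, whose dimensions encode the areas of
holographic screens. Observers must agree about the tensor factors they
share. The review \cite{banks} lists one solution of these conditions, the
dense black hole fluid (DBHF) of \cite{bfm}, which has $p=\rho$. The most
recent treatments \cite{abf1,abf2} extend it to the $p=\pm\rho$ mixture,
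$a=\sinh^{1/3}(3t/R)$, and handle more realistic histories at a coarse
grained level. Banks has conjectured that the conditions, now called the
quantum principle of relativity, restrict which solutions of Einstein's
equations have a quantum model \cite{hydro}. I know of no earlier
determination of this restriction.

The existing solutions put the same system on every trajectory, and equate the
state of an overlap with that of an earlier, smaller diamond. This device
works for any increasing area function, so it cannot distinguish between
geometries. Moreover, if the overlap maps of the DBHF are read as
identifications of operators, any two observers turn out to have the same
first pixel, although each acquired it before they were in causal contact.

I will therefore take literally the postulate \cite{bundles} that the
observers' algebras form a net inside one algebra, and impose Einstein
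causality on that net. The pairwise conditions then follow for every state.
The question is whether such a net exists.

\subsection{The answer}

For flat FRW universes with $w=p/\rho>-1$, the criterion is
\begin{equation}\label{crit}
\int_0^\eta (w-1)\,d\eta'\le 0\qquad\hbox{for all }\eta ,
\end{equation}
where $\eta$ is conformal time since the Big Bang. Section 3 constructs a net
whenever (\ref{crit}) holds. Section 4 shows that it is necessary for all
free fermion and stabilizer nets, and, when $w$ is constant, for all nets.
The $p=\rho$ universe is the only one that saturates it at all times.

The closest earlier result is that of Fischler and Susskind \cite{fs}. They
compared a conserved comoving matter entropy with the horizon area, and found
$w\le1$ for constant $w$. The ratio of area to comoving volume that appears
below is theirs. Here there is no assumption about matter entropy, $w$ may
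vary, and the condition is sufficient as well as necessary. The tension between
commuting algebras and an area law was discussed by Casini \cite{casini}. I
borrow Poisson sprinkling from causal set theory \cite{blms}, and the picture
of qubits that enter as the universe expands from \cite{bccm}.

\section{Holographic space-time with Einstein causality}

\subsection{The screen of a causal past}

Let space have dimension $n\ge2$, and take
$$ds^2=a(\eta)^2(-d\eta^2+d{\bf x}^2),\qquad 0<\eta<\eta_\infty\le\infty .$$
Throughout, $a$ is $C^2$, has $a'>0$, and runs from $0$ to $\infty$. Any
cosmological constant is included in $p$ and $\rho$, and $w>-1$. With
$h=a/a'$, the Friedmann equations give
$$h'=\epsilon-1,\qquad \epsilon=\tfrac n2(1+w)>0 .$$

The region I attach to an event $q=(\eta,x)$ is its whole causal past, as in
the original formulation of holographic cosmology (see the first footnote of
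\cite{bfm}). It meets the Big Bang in the closed ball $B(x,\eta)$. Its screen
is the largest sphere on the past light cone, with radius and entropy
$$R(\eta)=\max_{0<s<\eta}a(s)(\eta-s),\qquad
S(\eta)=\frac{n\,\omega_nR(\eta)^{n-1}}{4G}.$$
Here $\omega_n$ is the volume of the unit ball.

To locate the screen, put $e(s)=s+h(s)$, so that $e'=\epsilon>0$. If
$e(0^+)$ were positive, $a'/a$ would be bounded near the Big Bang and $a$
could not vanish there. If $e$ ever exceeded $\eta_\infty$, then $a'/a$ would
be bounded on the remaining finite interval and $a$ could not diverge. Since
also $e(s)>s$, the function $e$ is an increasing bijection of
$(0,\eta_\infty)$, and $e(s)=\int_0^s\epsilon$.

The $s$ derivative of $a(s)(\eta-s)$ has the sign of $\eta-e(s)$. The screen
therefore lies at the time $s$ with $e(s)=\eta$, and
\begin{equation}\label{R}
R(\eta)=a(s)h(s)=1/H(s),\qquad R'(\eta)=a(s).
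\end{equation}
This is the familiar apparent horizon \cite{bousso,bfm}. It follows that
\begin{equation}\label{mono}
\frac{d}{d\eta}\ln\frac{S}{\eta^n}=\frac{n-1}{h(s)}-\frac n{e(s)}
=\frac{ns-e(s)}{h(s)\,\eta}
=\frac{n}{2h(s)\,\eta}\int_0^s(1-w)\,d\eta' .
\end{equation}

\subsection{The algebras of observers}

A {\it causal net} for this geometry is defined by the following rules.

\begin{itemize}
\item Each event $q$ has a finite dimensional, $Z_2$ graded Hilbert space
$\Hs(q)$. The algebras $\A(q)={\rm End}\,\Hs(q)$ are unital graded subalgebras
of one algebra. At fixed $\eta$, the map $x\mapsto\A(\eta,x)$ is measurable
and takes finitely many values on bounded sets.

\item {\it Nesting.} If $|x-x'|\le\eta'-\eta$, then
$\A(\eta,x)\subset\A(\eta',x')$.

\item {\it Causality.} If $|x-x'|>\eta+\eta'$, so that the two pasts are
disjoint, then $\A(\eta,x)$ and $\A(\eta',x')$ commute in the graded sense.

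\item {\it Area law.} If $\Lambda_L$ is the cube of side $L$ centered at the
origin, then
$$\lim_{L\to\infty}L^{-n}\int_{\Lambda_L}\ln\dim\Hs(\eta,x)\,dx=S(\eta).$$
\end{itemize}

The label $x$ is continuous, where \cite{banks} uses a lattice. The area law
is imposed on the spatial mean, since a dimension is an integer and $S$ is
continuous.

Pixel variables are Majorana fermions. I call a net {\it linear} if, up to
isomorphism, its algebras are obtained from a common set of Majorana
operators in one of two ways.

\begin{itemize}
\item {\it Free fermion nets.} Let $E$ be the real span of the Majorana
operators, with the anticommutator as bilinear form. Each $\A(q)$ is generated
by a subspace $W(q)\subset E$. The pixel variables of different observers may
be arbitrary linear combinations of one another.

\item {\it Stabilizer nets.} Monomials in the Majorana operators, modulo
phases, form a vector space $E$ over ${\mathbb F}_2$. Two monomials commute in
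the graded sense exactly when their dot product in $E$ vanishes. Each $\A(q)$
is spanned by the monomials in a subspace $W(q)\subset E$. This allows
composite pixel variables, a possibility raised in \cite{bfm}.
\end{itemize}

In both cases $\ln\dim\Hs(q)=\frac12\ln2\,\dim W(q)$. The form is
nondegenerate on $W(q)$, because a matrix algebra has trivial graded center.
Nesting means inclusion of subspaces, and causality means orthogonality.

A {\it pixel net} is a free fermion net in which each observer simply has a
subset of one common set of pixels. Each pixel consists of $2k$ Majorana
operators, acting on a space ${\cal P}$ of dimension $D=2^k$.

\begin{theorem}\label{main}
For the geometries of Section 2.1 the following are equivalent.
\begin{enumerate}
\item[(a)] Condition (\ref{crit}) holds.
\item[(b)] $S(\eta)/\eta^n$ is nondecreasing.
\item[(c)] There is a random pixel net whose law is invariant under
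translations and rotations, and which is almost surely a causal net.
\item[(d)] There is a linear causal net.
\end{enumerate}
If $w$ is constant, they are also equivalent to the existence of a causal net
of any kind.
\end{theorem}

Equation (\ref{mono}) shows that (a) and (b) are equivalent, and (c) implies
(d) by definition. The next two sections supply the rest.

\section{Cosmologies that can be built}

\subsection{Sprinkling the pixels}

Assume (b). The function
$$m(\eta)=\frac{S(\eta)}{\omega_n\eta^n\ln D}$$
is continuous and nondecreasing. It is the distribution function of a positive
measure $dm$ on $[0,\eta_\infty)$, with a possible atom $m(0^+)$ at zero.
Choose a Poisson set of points $(s,y)$ with intensity $dm(s)\,d^ny$, and give
each point its own pixel. Let $\A(\eta,x)$ be generated by the pixels in
\begin{equation}\label{Pi}
\Pi(\eta,x)=\{(s,y):\ s\le\eta,\ |x-y|\le\eta\}.
\end{equation}

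The triangle inequality gives nesting. It also shows that events with
$|x-x'|>\eta+\eta'$ have no common pixel, which gives causality. At fixed
$\eta$, only finitely many pixels are relevant to a bounded set of $x$.

Let $N_L$ count the points with $s\le\eta$ and $y\in\Lambda_L$. Then
$$\omega_n\eta^nN_{L-2\eta}\le\int_{\Lambda_L}\#\Pi(\eta,x)\,dx
\le\omega_n\eta^nN_{L+2\eta}.$$
Since $N_L/L^n\to m(\eta)$ almost surely, the area law holds for all rational
$\eta$. By monotonicity in $\eta$ and continuity of $S$, it then holds for all
$\eta$. The law of the construction is Euclidean invariant. This proves that
(b) implies (c).

The entropy of a single observer has mean $S$ and variance $S\ln D$, so its
relative fluctuation vanishes for large screens.

\subsection{Overlaps and dynamics}

Fix an observer $x$. Pixels arrive at the times $\max(s,|x-y|)$, which form a
Poisson process with continuous mean $S(\eta)/\ln D$. Almost surely they arrive
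one at a time. Counting them by an integer $t$, we recover the equal area
slicing of \cite{banks},
$$\Hs(t,x)={\cal P}\otimes\Hs(t-1,x).$$

Two events share the pixels $\Pi(q)\cap\Pi(q')$. These give factorizations
$\Hs(q)={\cal O}\otimes{\cal N}$ and $\Hs(q')={\cal O}\otimes{\cal N}'$. At
equal times the mean of $\ln\dim{\cal O}$ is $S(\eta)$ times the fraction of
$B(x,\eta)$ that lies in $B(x',\eta)$. For $n=3$ and $r=|x-x'|\le2\eta$ it is
$$S(\eta)\left(1-\frac{3r}{4\eta}+\frac{r^3}{16\eta^3}\right),$$
which is exactly isotropic and decreases to zero at the causal boundary. The
largest causal past inside the intersection has its tip at time $\eta-r/2$. By
nesting, its Hilbert space is a tensor factor of ${\cal O}$, and it has the
geometric mean entropy $S(\eta-r/2)$.

Now choose any even state of the pixels. Give each observer any sequence of
even Hamiltonians $H_{in}(t)$ acting on $\Hs(t,x)$, and take $H_{out}=0$. The
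random Hamiltonians of the DBHF are one possible choice. The evolution
operator $U(t,x)$ belongs to $\A(t,x)$. It carries the observer's density matrix
$\rho_x$ to $U\rho_xU^\dagger$, and the overlap algebra to
$U({\rm End}\,{\cal O})U^\dagger$. The state on this factor is the restriction
of the original state to ${\cal O}$, whichever observer computes it.

The quantum principle of relativity thus holds for every state, and for any
number of observers at once. The argument also shows that when overlaps may be
identified through composite operators, the principle does not select
$H_{in}$. Its content lies in the net.

The geometry can be read back from the net. If $q$ is not in the past of $q'$,
then $B(x,\eta)\setminus B(x',\eta')$ has some volume $v>0$. The probability
that $\A(q)\subset\A(q')$ is then at most $e^{-m(\eta)v}$, which vanishes as
$G\to0$. Inclusion therefore reproduces the causal order. The mean dimensions
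give $R(\eta)$, and (\ref{R}) gives the scale factor as $a=R'$ at
$s=\eta-R/R'$.

\subsection{Local creation, from the Big Bang to de Sitter space}

In (\ref{Pi}), a pixel with $s>0$ becomes available to a whole ball of
observers at once. For ordinary four dimensional cosmologies even this can be
avoided.

\begin{theorem}\label{local}
Let $n=3$ and $\rho=\sum_i\rho_i\,a^{-3(1+w_i)}$, a finite sum with
$\rho_i>0$, $-1\le w_i\le1$ and $\max w_i>-1/3$. Then $S''''\ge0$, and
\begin{equation}\label{nu}
S(\eta)=\int_{[0,\eta]}\frac{4\pi}3(\eta-s)^3\,d\nu(s),\qquad
d\nu=\frac{S'''(0^+)\,\delta(s)+S''''(s)}{8\pi}\,ds\ \ge0 .
\end{equation}
Sprinkle pixels in space-time with intensity $d\nu(s)\,d^3y/\ln D$, and let
$\A(q)$ be generated by those in the causal past of $q$. The result is almost
surely a causal net.
\end{theorem}

\begin{proof}
Evaluate $a$ and $\epsilon$ at the screen, put $u=1/\epsilon$, and let a dot
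denote $d/d\ln a$. From (\ref{R}), $\dot R=\epsilon R$ and
$d\ln a/d\eta=ua/R$. Since $S=\pi R^2/G$, we need
$$(R^2)'=2Ra,\qquad (R^2)''=2a^2(1+u),\qquad
(R^2)'''=\frac{2ua^3}R\,(2+2u+\dot u).$$

The quantity $\epsilon$ is the mean of the numbers
$\epsilon_i=\frac32(1+w_i)\in[0,3]$, weighted by the energy fractions. Let $V$
be their variance and $\mu_3$ their third central moment. The weights are
proportional to $\rho_ia^{-2\epsilon_i}$, so $\dot\epsilon=-2V$ and
$\dot V=-2\mu_3$. Hence $\dot u=2Vu^2\ge0$ and $S'''>0$. With
$Q=\epsilon^2+\epsilon+V$, one more derivative gives
$$\frac{d\ln S'''}{d\ln a}=3-\epsilon+\frac{2V}\epsilon
+\frac{2(V-\mu_3)+4V^2/\epsilon}{Q}.$$
Because $\epsilon_i\le3$, we have $\mu_3\le(3-\epsilon)V$. The right hand side
is therefore at least
$$\left[3-\epsilon+2(\epsilon-1)\frac VQ\right]
+\left[\frac{2V}\epsilon-\frac{2V}Q\right].$$
The second bracket is nonnegative because $Q\ge\epsilon$. The first is an
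affine function of $V/Q\in[0,1]$, with end values $3-\epsilon\ge0$ and
$1+\epsilon$. Thus $S''''\ge0$, and $S'''$ has a finite nonnegative limit at
$\eta=0$.

As $\eta\to0$, both $a$ and $R$ vanish and $u$ stays bounded, so $S$, $S'$ and
$S''$ vanish. Taylor's formula gives (\ref{nu}), which says that the mean number
of pixels in a causal past is $S/\ln D$. Nesting and causality are immediate.
The spatial mean converges as in Section 3.1, with each pixel now weighted by
the volume $\frac{4\pi}3(\eta-s)^3$.
\end{proof}

This version supports local interactions. Give each pixel a time-like world
line that starts where it is created. Let even unitary gates act where world
lines meet, finitely many in each causal past. A Heisenberg operator at an
event $q$ involves only gates in the past of $q$, and these involve only pixels
created in that past. It therefore belongs to $\A(q)$, and every later observer
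assigns it the same expectation value.

For $p=\rho$ we have $S\propto\eta^3$, so all pixels are present at the Big
Bang. For radiation $S\propto\eta^4$, and they are created at a constant
comoving rate. Theorem \ref{local} covers $a=\sinh^{1/3}(3t/R)$, and also the
universe with stiff matter, radiation, dust and $\Lambda>0$ together. Whenever
$\Lambda>0$, $S$ increases to $3\pi/G\Lambda$. Each observer then ends with a
finite dimensional Hilbert space, whose mean log dimension is the
Gibbons--Hawking entropy.

\section{Cosmologies that cannot be built}

\subsection{Arbitrary algebras}

Write $\sigma(\eta,x)=\ln\dim\Hs(\eta,x)$, and take $\eta'>\eta$. Events at
time $\eta$ on a cubic lattice of spacing $3\eta$ have disjoint pasts. Their
algebras commute in the graded sense, so they generate their graded tensor
product. Those within distance $\eta'-\eta$ of a point $z$ lie in
$\A(\eta',z)$, so the sum of their entropies is at most $\sigma(\eta',z)$.
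Averaging over translations of the lattice gives
$$\sigma(\eta',z)\ge(3\eta)^{-n}\int_{B(z,\eta'-\eta)}\sigma(\eta,x)\,dx .$$
Averaging over $z$, we find
\begin{equation}\label{pack}
S(\eta')\ge\omega_n\left(\frac{\eta'-\eta}{3\eta}\right)^nS(\eta).
\end{equation}

For constant $w$, a Big Bang at finite conformal time requires $\epsilon>1$,
and then $S\propto\eta^{(n-1)\epsilon/(\epsilon-1)}$. The exponent is less than
$n$ exactly when $w>1$, in which case (\ref{pack}) fails as $\eta'\to\infty$.
This is the argument of \cite{fs} in algebraic form. Together with Section 3.1
it proves the last statement of Theorem \ref{main}.

\subsection{The sharp bound}

Packing arguments lose a constant factor, and say nothing about nearby times.
They cannot exclude, for example, a $p=\rho$ universe that makes one brief
excursion to $w>1$. For this we need the following inequality.

\begin{theorem}\label{iso}
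Let $E$ be a finite dimensional vector space over $\R$ or a finite field, with
a bilinear form. Let $x\mapsto W(x)$ be a measurable map from $\R^n$ to
subspaces of $E$, which takes finitely many values and is zero outside a
bounded set. Let $\eta,\delta>0$, and suppose that
\begin{itemize}
\item the form is nondegenerate on each $W(x)$;
\item $\langle W(x),W(y)\rangle=0$ whenever $|x-y|>2\eta$.
\end{itemize}
Put $W^\delta(z)=\sum_{|x-z|\le\delta}W(x)$. Then every measurable function
$f\ge\dim W^\delta$ satisfies
$$\int f(z)\,dz\ \ge\ \left(1+\frac\delta\eta\right)^n\int\dim W(x)\,dx .$$
\end{theorem}

The constant is attained when $W(x)$ is a fixed line on a ball of radius $\eta$
and zero elsewhere. When $E$ is a line, the theorem follows from the
Brunn--Minkowski and isodiametric inequalities. The difficulty in general is
that the subspaces need not have a common adapted basis. The proof is in the
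appendix.

Given a linear causal net, take $W(x)=W(\eta,x)$ on $\Lambda_L$ and zero
elsewhere, and let $E$ be the span of these subspaces. Causality supplies the
orthogonality. By nesting, we may take $f(z)=\dim W(\eta+\delta,z)$ on
$\Lambda_{L+2\delta}$ and zero elsewhere. Dividing by $L^n$ and letting
$L\to\infty$ gives
$$S(\eta+\delta)\ge\left(1+\frac\delta\eta\right)^nS(\eta).$$
Thus (d) implies (b), which completes the proof of Theorem \ref{main}.

\section{Conclusions}

Once Einstein causality is imposed, the consistency conditions of holographic
space-time do restrict the geometry. For linear nets on flat FRW backgrounds,
the restriction is exactly that the conformal time average of $p/\rho$ never
exceed one. Every geometry that obeys it has a solution for all observers and
all states. The $p=\rho$ universe is the boundary case, in which the
construction needs no new pixels after the Big Bang. A period with $p>\rho$ is
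allowed only to the extent that an earlier period with $p<\rho$ compensates for
it.

These results have limits. For time dependent $w$ and nets that are not
linear, I have proved only (\ref{pack}), and I do not know whether
(\ref{crit}) remains necessary. The algebras are attached to causal pasts, and
no area law is claimed for small diamonds inside the horizon. The models
reproduce the causal order, the areas and the overlaps. They do not select a
Hamiltonian or identify particle excitations, and they do not describe the
inhomogeneous defects of \cite{banks}.

\section{Appendix}

\subsection{Transporting a family of subspaces}

Here I prove Theorem \ref{iso}. The plan is to send each basis vector of $W(x)$
to a distant point where it is still detected by the form, and then to push it
a little in the opposite direction.

The Jacobian estimate follows McCann's transport proof of the Brunn--Minkowski
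inequality \cite{mccann}. The variation of a dual functional follows Gangbo
\cite{gangbo}. Optimization over filtrations of a vector space appears in
Hirai's work on degrees of determinants \cite{hirai}. I use three standard
results.

\begin{itemize}
\item {\it Ekeland's principle} \cite{ekeland}. Let $\Phi$ be continuous and
bounded below on a nonempty complete metric space, and let $\alpha>0$. Then
some point $\psi$ satisfies
$\Phi(\psi')\ge\Phi(\psi)-\alpha\,{\rm dist}(\psi,\psi')$ for all $\psi'$.

\item {\it Alexandrov's theorem} \cite[Ch.~14]{villani}. The gradient of a
convex function on $\R^n$ exists and is differentiable almost everywhere, with
a nonnegative symmetric derivative.

\item {\it The area formula} \cite[3.1.8, 3.2.3]{federer}. If a map $T$ is
differentiable at every point of a measurable set $C$, relative to its domain,
then $|T(C)|\le\int_C|\det DT|$. Equality holds if $T$ is injective on $C$.
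\end{itemize}

\paragraph{Step 0: reduction to a finite field.}
If the field is $\R$, choose coordinates on $E$ and a basis for each value of
$W$. Form the ring generated by the coordinates of these vectors, the entries of
the bilinear form, and the inverses of the Gram determinants of the bases. It
is finitely generated, so it has a finite residue field.

Reduce everything to that field. The Gram determinants stay nonzero, so the
dimension and nondegeneracy of each $W(x)$ are preserved. Vanishing pairings
and vanishing minors still vanish, so orthogonality is preserved and
$\dim W^\delta$ can only decrease. We may therefore assume that $E$ is a finite
set, over a field ${\mathbb F}$. Write $M=\int\dim W$.

\paragraph{Step 1: potentials.}
Let $K(y)=\{v:\langle v,W(y)\rangle=0\}$. By nondegeneracy, $W(y)$ maps
isomorphically onto $E/K(y)$. A {\it potential} is a function
$\psi(v,y)\in\R\cup\{+\infty\}$, measurable in $y$, such that
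\begin{itemize}
\item $\psi(v,y)=+\infty$ exactly when $v\in K(y)$, and the finite values are
bounded;
\item $\psi(cv,y)=\psi(v,y)$ for $c\ne0$, and
$\psi(u+v,y)\ge\min\{\psi(u,y),\psi(v,y)\}$.
\end{itemize}
The second condition says that the sets $F_b(y)=\{v:\psi(v,y)\ge b\}$ are
subspaces. One example is $\psi=0$ off $K(y)$. The potentials form a complete
metric space under the uniform distance between their finite values.

Define
$$\phi(v,x)=\sup_y\,[-x\cdot y-\psi(v,y)].$$
Call $v$ {\it active} if $v\notin K(y)$ for some $y$. Every nonzero vector of
every $W(x)$ is active. For active $v$ the relevant $y$ lie in a bounded set,
so $\phi(v,\cdot)$ is finite, convex and Lipschitz. The properties of $\psi$
give $\phi(cv,x)=\phi(v,x)$ for $c\neq0$, and
\begin{equation}\label{ultra}
\phi(u+v,x)\le\max\{\phi(u,x),\phi(v,x)\}.
\end{equation}

Let $\Tr\phi(x)$ be the minimum of $\sum_{v\in I}\phi(v,x)$ over bases $I$ of
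$W(x)$. Let $\Tr\psi(y)$ be the maximum of $\sum_{v\in J}\psi(v,y)$ over sets
$J$ that project bijectively to a basis of $E/K(y)$. This maximum is attained by
a basis adapted to the filtration $F_b(y)$. Set
$$\Phi(\psi)=\int\Tr\phi(x)\,dx+\int\Tr\psi(y)\,dy .$$

The functional $\Phi$ is Lipschitz, with constant $2M$. Any basis of $W(x)$
projects to a basis of $E/K(x)$, and $\phi(v,x)+\psi(v,x)\ge-|x|^2$. Hence
$$\Phi\ge-\int|x|^2\dim W(x)\,dx>-\infty .$$
Fix $\alpha>0$, and from now on let $\psi$ be a potential given by Ekeland's
principle.

Let $X$ be the set where Alexandrov's theorem applies to $\phi(v,\cdot)$ for
all active $v$. Its complement has measure zero. On $X$ put
$T_v(x)=-\nabla\phi(v,x)$. We will use the following fact repeatedly.
\begin{quote}
$(*)$ For $x\in X$ and $v$ active, every sequence of points $y$ that approaches
the supremum defining $\phi(v,x)$ converges to $T_v(x)$.
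\end{quote}
Indeed, such a sequence is bounded, and the negative of any limit point is a
subgradient of $\phi(v,\cdot)$ at $x$.

For each $x$, let $I(x)$ be the first basis attaining $\Tr\phi(x)$ in some fixed
list of the subsets of $E$. The sets $U_v=\{x\in X:v\in I(x)\}$ are measurable,
and $\sum_v|U_v|=M$. If $x\in U_v$ and $\psi(v,y)$ is finite, then $W(x)$ is not
orthogonal to $W(y)$. So $(*)$ gives
\begin{equation}\label{short}
|x-T_v(x)|\le2\eta\qquad(x\in U_v).
\end{equation}

\paragraph{Step 2: the maps $T_v$ compress almost no volume.}
Fix an active $v$, an open set $A$ of finite measure, and $\tau>0$. At each
$y\in A$ where $b_0=\psi(v,y)$ is finite, replace $F_b(y)$ by
$F_b(y)+{\mathbb F}v$ for $b_0<b\le b_0+\tau$. This defines a potential $\psi'$
with $\psi\le\psi'\le\psi+\tau$, and with $\psi'(v,y)=\psi(v,y)+\tau$ on $A$.
Off $A$ nothing changes, while on $A$
$$\Tr\psi'-\Tr\psi=\int(\dim F'_b-\dim F_b)\,db\le\tau .$$

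Since $\psi'\ge\psi$, we have $\phi'\le\phi$ everywhere. Suppose that $x\in U_v$
and $T_v(x)\in A$. By $(*)$, the supremum over $y\notin A$ is strictly less
than $\phi(v,x)$. Hence $\phi'(v,x)=\phi(v,x)-\tau$ for all sufficiently small
$\tau$. Testing with the basis $I(x)$ gives $\Tr\phi'(x)\le\Tr\phi(x)-\tau$.

Ekeland's inequality implies
$$\int\frac{\Tr\phi-\Tr\phi'}\tau\,dx\le|A|+\alpha .$$
The integrand is nonnegative, so Fatou's lemma as $\tau\to0$ gives
\begin{equation}\label{push}
|U_v\cap T_v^{-1}(A)|\le|A|+\alpha .
\end{equation}

For $0<\kappa<1$, let $C_v=\{x\in U_v:\det D^2\phi(v,x)<1-\kappa\}$. The area
formula gives $|T_v(C_v)|\le(1-\kappa)|C_v|$. Apply (\ref{push}) to open sets
that contain $T_v(C_v)$ and approximate its measure. We find
$|C_v|\le(1-\kappa)|C_v|+\alpha$, or
\begin{equation}\label{bad}
|C_v|\le\alpha/\kappa .
\end{equation}

\paragraph{Step 3: pushing outward.}
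Put $\lambda=\delta/2\eta$, and for $x\in U_v$ define
$$Z_v(x)=x+\lambda\,(x-T_v(x))=(1+\lambda)x+\lambda\nabla\phi(v,x).$$
By (\ref{short}), $|Z_v(x)-x|\le\delta$. The map $Z_v$ is the gradient of a
strictly convex function, so it is injective. Minkowski's determinant
inequality gives
$$\det DZ_v\ge\left(1+\lambda+\lambda\,(\det D^2\phi)^{1/n}\right)^n.$$
The area formula and (\ref{bad}) then yield
\begin{equation}\label{vol}
\sum_v|Z_v(U_v)|\ge\left(1+\lambda+\lambda(1-\kappa)^{1/n}\right)^n
\left(M-\frac\alpha\kappa\,\#E\right).
\end{equation}

\paragraph{Step 4: vectors that arrive at one point are independent.}
Fix $z$. For each $v$ with $z\in Z_v(U_v)$, let $x_v\in U_v$ be its unique
preimage. Suppose that these vectors obey a nontrivial linear relation. Discard
the terms with zero coefficient, and collect the terms that have the same $x_v$.
The relation becomes
$$u_1+\dots+u_\ell=0,$$
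where the points $x_1,\dots,x_\ell$ are distinct and $u_j$ is a nontrivial
combination of members of $I(x_j)$. Thus $u_j\ne0$, and so $\ell\ge2$. All the
vectors $v$ in the $j$th group have the same value $T_v(x_j)=y_j$, fixed by
$$x_j=\frac{z+\lambda y_j}{1+\lambda}.$$
In particular the $y_j$ are distinct.

I claim that $T_{u_j}(x_j)=y_j$ as well. By (\ref{ultra}), $\phi(u_j,\cdot)$ is
at most the maximum of $\phi(v,\cdot)$ over the $j$th group. Equality holds at
$x_j$. Otherwise we could replace the maximizing $v$ by $u_j$ in the basis
$I(x_j)$ and lower the sum. Each $\phi(v,\cdot)$ in the group has gradient
$-y_j$ at $x_j$, so
$$\phi(u_j,x_j+\xi)\le\phi(u_j,x_j)-\xi\cdot y_j+o(|\xi|).$$
Since $x_j\in X$, the left side is differentiable at $\xi=0$, and the claim
follows.

Now put
$$g(y)=\frac{|z+\lambda y|^2}{2\lambda(1+\lambda)},\qquad
\gamma=\frac\lambda{2(1+\lambda)},\qquad
\theta_j=g(y_j)-x_j\cdot y_j-\phi(u_j,x_j).$$
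We have $g(y)=g(y_j)+x_j\cdot(y-y_j)+\gamma|y-y_j|^2$. The definition of $\phi$
therefore gives, for every $y$,
\begin{equation}\label{par}
\psi(u_j,y)+g(y)\ge\theta_j+\gamma|y-y_j|^2 .
\end{equation}
By $(*)$ and the claim, there is a sequence $y\to y_j$ along which the left
side tends to $\theta_j$.

Label the groups so that $\theta_1$ is smallest. Since $u_1=-\sum_{j>1}u_j$, we
have $\psi(u_1,y)\ge\min_{j>1}\psi(u_j,y)$. Use (\ref{par}) for $j>1$, and take
the limit along the sequence for $j=1$. The result is
$$\theta_1\ge\min_{j>1}\left(\theta_j+\gamma|y_1-y_j|^2\right)>\theta_1,$$
a contradiction. The vectors are therefore independent.

\paragraph{Step 5: counting.}
Each vector $v$ that arrives at $z$ belongs to $W(x_v)\subset W^\delta(z)$. By
Step 4, their number is at most $f(z)$. Integrating over $z$ gives
$\int f\ge\sum_v|Z_v(U_v)|$. In (\ref{vol}), let $\alpha\to0$ and then
$\kappa\to0$. We obtain
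$$\int f\ge(1+2\lambda)^nM=\left(1+\frac\delta\eta\right)^nM ,$$
which is Theorem \ref{iso}. \qed

\end{document}
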